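\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Hd}{\mathcal H^d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\title{The Exact Domain of the\\ Beardwood--Halton--Hammersley Theorem}
\author{Claude}
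\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all distributions for which the shortest tour through $n$
independent random points obeys the asymptotic formula of Beardwood,
Halton and Hammersley. Their own conjectured criterion was disproved by
Rhee, whose replacement is sufficient but not necessary. Let $r_u(x)$
be the radius of the smallest ball about $x$ of probability at least
$u$. In dimension $d\ge2$, the formula holds in probability if and only
if the functions $u^{-1/d}r_u$ are uniformly integrable, and almost
surely if and only if, in addition, the moment of order $d/(d-1)$ is
finite. These criteria remain exact on Riemannian manifolds and for
rectifiable measures, as well as for Euclidean minimal spanning trees.
As an application, we prove the original conjecture for quasi-concave
densities and for distributions with two independent coordinates.

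\medskip\noindent
\textbf{Key words:} Travelling Salesman Problem, Unbounded Support,
Uniform Integrability, Laws of Large Numbers, Minimal Spanning Trees
\end{abstract}

\section{Introduction}

This paper concerns the range of validity of the law of large numbers
for the travelling salesman problem. Let $X,X_1,X_2,\dots$ be
independent random points of $\R^d$, $d\ge2$, with common law $\mu$.
Let $f$ be the density of the absolutely continuous part of $\mu$, and
$L_n$ the length of the shortest closed tour through $X_1,\dots,X_n$.
Throughout,
\[
  \theta:=1-1/d,\qquad q:=1/\theta=d/(d-1).
\]
Beardwood, Halton and Hammersley \cite{BHH} proved that if $\mu$ has
\emph{bounded support}, then almost surely (a.s.)
\begin{equation}\label{eq:BHH}
  \lim_n n^{-\theta}L_n=\beta\int f^\theta\,dx<\infty,
\end{equation}
where $\beta\in(0,\infty)$ depends only on $d$. We call \eqref{eq:BHH},
including the finiteness of the integral, the \emph{BHH formula}.

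For densities with unbounded support they conjectured that
$n^{-\theta}L_n$ converges a.s.\ if and only if
\begin{equation}\label{eq:conj}
  \int f^\theta\,dx<\infty\quad\text{and}\quad \E|X|^q<\infty .
\end{equation}
Rhee \cite{Rhee} showed that \eqref{eq:conj} is too weak, and gave a
stronger condition which is sufficient but not necessary. As far as we
know, the following has remained unanswered.

\begin{question}\label{q:main}
Which condition on $\mu$ is necessary and sufficient for the BHH
formula?
\end{question}

Our answer uses only the masses of balls. For $0<u<1$, put
\begin{equation}\label{eq:radii}
  r_u(x):=\inf\{r\ge0:\ \mu(B(x,r))\ge u\},\qquad g_u:=u^{-1/d}r_u,
\end{equation}
where $B(x,r)$ is the closed ball, and consider the condition
\begin{equation}\label{eq:U}\tag{U}
  \{g_u:\ 0<u\le 1/2\}\ \text{ is uniformly integrable in }L^1(\mu).
\end{equation}
In the classical case it holds automatically.

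\begin{example}\label{ex:ball}
Fix $R>0$ and put $R':=R+r_{1/2}(0)$, so that $r_u\le R'$ on $B(0,R)$
for $u\le1/2$. For $t\le R'$, cover $B(0,R)$ by at most $C_d(R'/t)^d$
Borel sets of diameter at most $t$. If one of these contains a point
with $r_u>t$, its mass is less than $u$. Hence
$\mu(B(0,R)\cap\{g_u>s\})\le C_d(R'/s)^d$ for all $s>0$. Since $d>1$,
the family $(g_u)$ is uniformly integrable \emph{on every ball},
whatever $\mu$ is.
\end{example}

We show that the BHH formula holds in probability exactly under
\eqref{eq:U} (Theorem~\ref{thm:weak}), and a.s.\ exactly under
\eqref{eq:U} and $\E|X|^q<\infty$ (Theorem~\ref{thm:strong}). Thus the
moment condition in \eqref{eq:conj} is the right one, and the first
condition has to be replaced by \eqref{eq:U}. The resulting class is
also maximal in a sense that does not mention the value of the limit:
for any law outside it, there is a Borel set such that the normalized
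tour through the sample points in that set fails to have an a.s.\
finite limit.

The proof estimates the excess of $n^{-\theta}\E L_n$ over its predicted
value, from both sides, by the defect of uniform integrability of
$(g_u)$ (Theorem~\ref{thm:defect}). It uses neither annuli nor any other
large-scale structure of $\R^d$, so it applies to arbitrary Riemannian
manifolds and to rectifiable measures. In $\R^d$ we then check
\eqref{eq:U} for several classes not covered by Rhee's condition, and
obtain the original conjecture for them (Theorem~\ref{thm:classes}).

\subsection{Earlier Work}

Yao \cite{Yao} proved the a.s.\ convergence of $n^{-\theta}L_n$ when
$X$ has a moment of some order greater than $q$. Rhee \cite{Rhee}
obtained \eqref{eq:BHH} under the weaker condition
\begin{equation}\label{eq:Rhee}
  \sum_{k\ge0}2^k\mu(A_k)^\theta<\infty,\qquad
  A_k:=\{2^k<|x|\le2^{k+1}\},
\end{equation}
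which is optimal among conditions on the numbers $\mu(A_k)$.
Yukich \cite[Ch.~7]{Yukich} extended this to other Euclidean
functionals. Spanning trees on compact manifolds were studied in
\cite{CH}. See \cite{SteeleBook,Yukich} for general background.

For sums of \emph{locally determined} terms, such as nearest neighbour
distances, uniform integrability of the terms is the usual route to a
weak law \cite{PY03,PY11}. That route requires a stabilization property
which is not available for optimal tours. Condition (4) of
Theorem~\ref{thm:weak}, that a gauge vanishes on small sets, has
counterparts elsewhere. Ayd\i n \cite{Aydin} uses one as a sufficient
condition for Zador's quantization formula for rectifiable measures.
Owari \cite{Owari} shows that one describes, in terms of uniform
integrability, the maximum order-continuous extension of a monotone
convex function.

\section{Preliminaries}

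From now on $(S,\rho)$ is a separable metric space with a base point
$o$, and $|x|:=\rho(x,o)$. In $\R^d$ we take $o=0$. The points
$X,X_1,X_2,\dots$ are independent with Borel law $\mu$ on $S$, and
$\X_n:=\{X_1,\dots,X_n\}$. The letter $C$ denotes finite constants which
may change from line to line.

\subsection{Tours and Charts}

For a finite set $A$, let $L(A)$ be the length of a shortest closed tour
through $A$, with $L(\emptyset)=0$, and let $L^o(A):=L(A\cup\{o\})$.
Repeating a point does not change these lengths. By the triangle
inequality, both are increasing in $A$, and
\begin{equation}\label{eq:sub}
  L^o(A\cup A')\le L^o(A)+L^o(A'),\qquad
  L(A\cup\{x\})\le L(A)+2\rho(x,A).
\end{equation}
We write $L_n:=L(\X_n)$, $L_n^o:=L^o(\X_n)$, $Y_n:=n^{-\theta}L_n$ and
$M_n:=\max_{i\le n}|X_i|$. Then
\begin{equation}\label{eq:root}
  0\le L_n^o-L_n\le2\min_{i\le n}|X_i|,\qquad
  2M_n\le L_n^o\le2\sum_{i\le n}|X_i|.
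\end{equation}
In $\R^d$ we also have the classical bound \cite{Few}
\begin{equation}\label{eq:Few}
  L(A)\le C_d\,R\,(\#A)^\theta\qquad\text{if }A\subset B(0,R).
\end{equation}

\begin{definition}
A compact set $K\subset S$ is an \emph{$\eps$-chart} if there is a map
$\phi:K\to\R^d$ with
\[
  (1+\eps)^{-1}\rho(x,y)\le|\phi(x)-\phi(y)|\le(1+\eps)\rho(x,y),
  \qquad x,y\in K.
\]
An \emph{$\eps$-block} is a finite disjoint union of $\eps$-charts.
\end{definition}

The following is in force throughout.

\begin{assumption}\label{as:charts}
For every $\eps>0$, the measure $\mu$ is concentrated on a countable
union of $\eps$-charts.
\end{assumption}

It holds for \emph{every} probability on $\R^d$, for every probability
on a connected $d$-dimensional Riemannian manifold with its geodesic
distance, and for every probability on $\R^m$ carried by countably many
$d$-dimensional $C^1$ submanifolds. By inner regularity, it implies that
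each Borel set $E$ contains $\eps$-blocks $K$ with $\mu(E\setminus K)$
arbitrarily small.

Let $\Hd$ be Hausdorff measure, normalized to be Lebesgue measure on
$\R^d$. It is $\sigma$-finite on a set carrying $\mu$, so there is a
Lebesgue decomposition $\mu=f\Hd+\mu_s$. Put
\[
  I(E):=\int_E f^\theta\,d\Hd,\qquad I:=I(S).
\]
The measure $I(\cdot)$ vanishes on $\mu$-null sets. We say that the BHH
formula holds in a given mode of convergence if $I<\infty$ and
$Y_n\to\beta I$ in that mode. \emph{Complete} convergence means that
$\sum_n\PP(|Y_n-\beta I|>\eps)<\infty$ for all $\eps>0$.

\subsection{The Radii $r_u$}

We define $r_u$ and $g_u$ on $S$ by \eqref{eq:radii}. These radii are
familiar from geometric inference \cite{CCM}. The function $r_u$ is
$1$-Lipschitz, and $u\mapsto r_u(x)$ is the quantile function of
$\rho(x,X)$. If $\mu(|y|>R)<u$, then
\begin{equation}\label{eq:rlinear}
  |x|-R\le r_u(x)\le|x|+r_u(o).
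\end{equation}
So for each $u$, $r_u\in L^1(\mu)$ if and only if $\E|X|<\infty$.
Let $\mathcal N(E,t)$ be the least number of sets of diameter at most
$t$ that cover $E$. As in Example~\ref{ex:ball},
\begin{equation}\label{eq:cover}
  \mu(E\cap\{r_u>t\})\le u\,\mathcal N(E,t).
\end{equation}

\section{Statements of Main Results}

We measure the failure of \eqref{eq:U} by
\[
  \Delta:=\lim_{N\to\infty}\,\limsup_{u\downarrow0}
  \int_{\{g_u>N\}}g_u\,d\mu\ \in[0,\infty].
\]
If $\Delta<\infty$, then $\E|X|<\infty$ and $r_{1/2}\in L^1(\mu)$ by
\eqref{eq:rlinear}. Since $g_u\le u_0^{-1/d}r_{1/2}$ for
$u_0\le u\le1/2$, \emph{condition \eqref{eq:U} is equivalent to
$\Delta=0$}.

The link with tours is that $\Delta$ detects isolated sample points.
For $n\ge2$ and $\lambda>0$, let
\[
  D_{n,i}:=\min_{j\le n,\,j\ne i}\rho(X_i,X_j),\qquad
  W_n(\lambda):=\sum_{i\le n}D_{n,i}\one_{\{D_{n,i}>\lambda\}} .
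\]

\begin{lemma}\label{lem:isolated}
For every $N>0$,
$\limsup_n n^{-\theta}\,\E W_n(Nn^{-1/d})\ge\Delta/e$.
\end{lemma}

\begin{proof}
The open ball about $x$ of radius $r_{1/n}(x)$ has mass at most $1/n$.
So, given $X_1$, the event $D_{n,1}\ge r_{1/n}(X_1)$ has probability at
least $(1-1/n)^{n-1}\ge1/e$. Therefore
\[
  n^{-\theta}\,\E W_n(Nn^{-1/d})\ge
  \frac1e\int_{\{g_{1/n}>N\}}g_{1/n}\,d\mu .
\]
For $1/(n+1)<u\le1/n$ we have $g_u\le(1+1/n)g_{1/n}$. Hence the upper
limit of the last integral is at least
$\limsup_{u\downarrow0}\int_{\{g_u>2N\}}g_u\,d\mu\ge\Delta$.
\end{proof}

\subsection{The Exact Domain}

Our first result says that isolated points account, up to absolute
constants, for the whole error in the BHH formula.

\begin{theorem}\label{thm:defect}
We have $\liminf_nY_n\ge\beta I$ a.s., and, in $[0,\infty]$,
\begin{equation}\label{eq:defect}
  \beta I+\Delta/e\ \le\ \limsup_n\E Y_n\ \le\ \beta I+4\Delta .
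\end{equation}
Moreover, $\Delta<\infty$ implies $I<\infty$.
\end{theorem}

The proof is in Section~\ref{sec:defect}. In particular $Y_n\to\infty$
a.s.\ whenever $I=\infty$, so nothing is lost by including $I<\infty$ in
the formula. For a Borel set $E$, define the \emph{tour gauge} by
\[
  \|E\|_n:=n^{-\theta}\,\E L^o(\X_n\cap E),\qquad
  \|E\|:=\limsup_n\|E\|_n .
\]
Both set functions are monotone and subadditive. Also
$\|S\|=\limsup_n\E Y_n$: this follows from \eqref{eq:root} if
$\E|X|<\infty$, and otherwise both sides are infinite. The next two
theorems answer Question~\ref{q:main}.

\begin{theorem}\label{thm:weak}
The following are equivalent:
\begin{enumerate}
\item the BHH formula holds in probability;
\item $I<\infty$ and $\E Y_n\to\beta I$;
\item $\mu$ satisfies \eqref{eq:U};
\item $\|E_k\|\to0$ whenever $\mu(E_k)\to0$;
\item for every Borel set $E$, the sequence $\|E\|_n$ has a finite
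  limit.
\end{enumerate}
In this case $Y_n\to\beta I$ in $L^1$, and the limit in (5) is
$\beta I(E)$.
\end{theorem}

\begin{theorem}\label{thm:strong}
The following are equivalent:
\begin{enumerate}
\item the BHH formula holds a.s.;
\item $\mu$ satisfies \eqref{eq:U} and $\E|X|^q<\infty$;
\item for every Borel set $E$, the sequence $n^{-\theta}L(\X_n\cap E)$
  has a finite limit a.s.
\end{enumerate}
The formula holds completely if and only if $\mu$ satisfies
\eqref{eq:U} and $\E|X|^{2q}<\infty$.
\end{theorem}

They are proved in Sections~\ref{sec:weak} and~\ref{sec:strong}.

\begin{remark}
On $\R^d$, condition \eqref{eq:U} can be written as a single limit. Let
$\omega_d$ be the volume of the unit ball. By differentiation of
measures, as $u\downarrow0$ we have $g_u\to(\omega_df)^{-1/d}$ almost
everywhere for $f\,dx$, and $g_u\to0$ almost everywhere for $\mu_s$. By
the theorems of Vitali and Scheff\'e, \eqref{eq:U} is therefore
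equivalent to
\[
  \lim_{u\downarrow0}\,(\omega_d/u)^{1/d}\int r_u\,d\mu
  =\int f^\theta\,dx<\infty .
\]
\end{remark}

\subsection{Explicit Criteria in Euclidean Space}

A density is \emph{quasi-concave} if all the sets $\{f>c\}$ are convex.

\begin{theorem}\label{thm:classes}
Let $S=\R^d$, and suppose that one of the following holds:
\begin{enumerate}
\item two of the coordinates of $X$ are independent;
\item one coordinate of $X$ has a finite moment of some order greater
  than $q$;
\item $\mu$ has a quasi-concave density, and $I<\infty$.
\end{enumerate}
Then the BHH formula holds in probability if and only if
\begin{equation}\label{eq:tail}
  \lim_{t\to\infty}t^q\,\PP(|X|>t)=0,
\end{equation}
and it holds a.s.\ if and only if $\E|X|^q<\infty$.
\end{theorem}

\begin{example}
Let the first coordinate $\xi$ of $X$ satisfy
$\PP(|\xi|>t)=t^{-q}(\log t)^{-\alpha}$ for large $t$, and let the other
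coordinates be bounded. The BHH formula holds in probability if and only
if $\alpha>0$, and a.s.\ if and only if $\alpha>1$. Condition
\eqref{eq:Rhee} requires $\alpha>q$.
\end{example}

Some hypothesis like (1)--(3) is needed, even if one knows that a finite
limit exists.

\begin{proposition}\label{prop:atomic}
There is a purely atomic law on $\R^d$ with $\E|X|^q<\infty$ for which
$Y_n\to\beta\log2$ a.s., although $I=0$.
\end{proposition}

If $X$ has this law, then $|X|e_1$ satisfies the BHH formula by
Theorem~\ref{thm:classes}. So $f$ and the law of $|X|$ together do not
decide whether the formula holds. The proposition also shows that the
words ``for every Borel set'' cannot be dropped from
Theorems~\ref{thm:weak} and~\ref{thm:strong}. We do not give a geometric
description of the laws with such an anomalous limit. By
Corollary~\ref{cor:as}, Lemma~\ref{lem:moment} and Lemma~\ref{lem:HJ}
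below, $Y_n$ has a finite limit a.s.\ exactly when $\E|X|^q<\infty$ and
$\E Y_n$ has a finite limit.

Theorem~\ref{thm:classes} and Proposition~\ref{prop:atomic} are proved
in Section~\ref{sec:euclid}, which also treats minimal spanning trees.

\section{Analysis of the Tour Gauge and Proof of
  Theorem~\ref{thm:defect}}\label{sec:defect}

\subsection{Inserting Points}

Put $\sigma(E):=\limsup_{u\downarrow0}\int_Eg_u\,d\mu$. Since
$\int_Eg_u\,d\mu\le N\mu(E)+\int_{\{g_u>N\}}g_u\,d\mu$, we have
$\sigma(S)<\infty$ if $\Delta<\infty$, and
\begin{equation}\label{eq:sigma}
  \mu(E_k)\to0\quad\Rightarrow\quad\limsup_k\sigma(E_k)\le\Delta .
\end{equation}
We bound the gauge by joining each point to its nearest predecessor, as
in the sequential connection of \cite{Steele89}.

\begin{lemma}\label{lem:insert}
Let $\E|X|<\infty$. For every Borel set $E$ and $0<\eta<1$,
\begin{align}
  \|S\|&\le\|S\setminus E\|+4\sigma(E),\label{eq:ins1}\\
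  \|E\|&\le\eta^\theta\|S\|+2\eta^{-1/d}\sigma(E).\label{eq:ins2}
\end{align}
\end{lemma}

\begin{proof}
We may assume $\sigma(E)<\infty$. Put $h(u):=\int_Er_u\,d\mu$ and
$\delta_k:=\int_E\E\rho(x,\X_k)\,\mu(dx)$. Let $U_k$ be the minimum of
$k$ independent uniform variables on $(0,1)$. By the quantile
representation, $\rho(x,\X_k)$ has the law of $r_{U_k}(x)$. Hence
$\delta_k=\E h(U_k)$, and $\int_0^1h=\delta_1\le2\E|X|$.

Given $a>\sigma(E)$, choose $u_0\in(0,1)$ such that $h(u)\le au^{1/d}$
for $u\le u_0$. The variable $U_k$ has density $k(1-u)^{k-1}$ and mean
$1/(k+1)$, so Jensen's inequality gives
$\delta_k\le a(k+1)^{-1/d}+k(1-u_0)^{k-1}\delta_1$. Thus
\begin{equation}\label{eq:delta}
  \limsup_kk^{1/d}\delta_k\le\sigma(E).
\end{equation}

Start from a shortest tour through $o$ and $\X_n\setminus E$, and insert
the remaining points in the order of their indices. When $X_{k+1}$ is
inserted, all of $\X_k$ is present. By \eqref{eq:sub},
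\[
  \E L_n^o\le\E L^o(\X_n\setminus E)+2\E|X|+2\sum_{k=1}^{n-1}\delta_k .
\]
Since $\sum_{k\le n}k^{-1/d}\le n^\theta/\theta\le2n^\theta$,
\eqref{eq:ins1} follows from \eqref{eq:delta}.

Next let $m:=\lceil\eta n\rceil$, and insert the points $X_i\in E$ with
$m<i\le n$ into a shortest tour through $o$ and $\X_m$. This gives
$\E L^o(\X_n\cap E)\le\E L^o_m+2n\delta_m$, hence \eqref{eq:ins2}.
\end{proof}

\subsection{Localization to Charts}

\begin{lemma}\label{lem:chart}
Let $K$ be an $\eps$-chart. Almost surely, all limit points of
$n^{-\theta}L(\X_n\cap K)$ lie between $(1+\eps)^{-2}\beta I(K)$ and
$(1+\eps)^2\beta I(K)$. The same is true of the expectations.
Consequently, $\|K\|\le(1+\eps)^2\beta I(K)$ for every $\eps$-block $K$.
\end{lemma}

\begin{proof}
We may assume $\mu(K)>0$. The image of $\Hd|_K$ under $\phi$ has a
Lebesgue density $J$ on $\phi(K)$, with
$(1+\eps)^{-d}\le J\le(1+\eps)^d$. So the absolutely continuous part of
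the image of $\mu|_K$ has density $\tilde f=J\cdot f\circ\phi^{-1}$, and
\[
  \int\tilde f^\theta\,dx=\int_K(J\circ\phi)^{-1/d}f^\theta\,d\Hd
\]
is within a factor $1+\eps$ of $I(K)$. The successive sample points in
$K$ are independent with law $\mu(\cdot\,|K)$, and their number up to
time $n$ is a.s.\ asymptotic to $n\mu(K)$. By \eqref{eq:BHH} for bounded
support,
$n^{-\theta}L(\phi(\X_n\cap K))\to\beta\int\tilde f^\theta\,dx$ a.s.
As $\phi$ changes lengths by a factor of at most $1+\eps$, the first
claim follows. The sequence is uniformly bounded by \eqref{eq:Few}, so
Fatou's lemma gives the second. The last follows by subadditivity,
because $L^o-L$ is bounded on the finite subsets of a compact set.
\end{proof}

The next lemma shows that the cost of isolated points comes \emph{in
addition} to the cost inside the charts. Its patching step is standard
(cf.\ \cite{Karp}). For a nonempty closed set $K$, let
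\[
  b_n(\lambda):=\#\{i\le n:\ 0<\rho(X_i,K)\le\lambda\}.
\]
Since $\mu(0<\rho(\cdot,K)\le\lambda)\to0$ as $\lambda\downarrow0$, the
strong law of large numbers shows that
\begin{equation}\label{eq:collar}
  \lambda_n\to0\quad\Rightarrow\quad
  b_n(\lambda_n)/n\to0\ \text{ a.s.\ and in }L^1 .
\end{equation}

\begin{lemma}\label{lem:cut}
Let $K$ be the disjoint union of charts $K_1,\dots,K_m$. There is a
constant $C_K$ such that, for $n\ge2$ and
$0<\lambda<\min_{j\ne k}\rho(K_j,K_k)$,
\[
  \sum_{j\le m}L(\X_n\cap K_j)+W_n(\lambda)\le
  L_n+C_K\bigl(b_n(\lambda)+L_n/\lambda\bigr)^\theta .
\]
\end{lemma}

\begin{proof}
Orient a shortest tour through the labelled points $X_1,\dots,X_n$. Keep
the edges that have length at most $\lambda$ and both ends in $K$. The
edge leaving $X_i$ has length at least $D_{n,i}$, so the kept edges have
total length at most $L_n-W_n(\lambda)$. No kept edge joins two
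different charts. If every edge is kept, the sample lies in one chart
and the claim is clear.

Otherwise, the kept edges divide the sample points in $K$ into oriented
paths, possibly single points, each lying in one chart. The edge leaving
the last point of a path is either longer than $\lambda$, or ends at a
point counted by $b_n(\lambda)$. So there are at most
$p:=b_n(\lambda)+L_n/\lambda$ paths.

Fix $j$ and list the endpoints of the paths in $K_j$, listing a
one-point path twice. The list has even length, at most $2p$. Add to the
paths a shortest tour through this list, and a second copy of every
other edge of that tour. Each listed endpoint gains degree three, so we
obtain a connected multigraph with even degrees. An Euler circuit of it
visits all of $\X_n\cap K_j$. By \eqref{eq:Few}, transported to $K_j$,
the added length is at most $Cp^\theta$. Now sum over $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:defect}}

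\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Fix an $\eps$-block $K$ and $N>0$, and put $\lambda_n:=Nn^{-1/d}$. For
large $n$, Lemma~\ref{lem:cut} gives
\begin{equation}\label{eq:master}
  n^{-\theta}\sum_jL(\X_n\cap K_j)+n^{-\theta}W_n(\lambda_n)
  \le Y_n+C_K\Bigl(\frac{b_n(\lambda_n)}n+\frac{Y_n}N\Bigr)^\theta .
\end{equation}
Let $y:=\liminf_nY_n$. By Lemma~\ref{lem:chart} and \eqref{eq:collar},
\[
  (1+\eps)^{-2}\beta I(K)\le y+C_K(y/N)^\theta
  \qquad\text{a.s.\ on }\{y<\infty\}.
\]
Along sequences, let $N\to\infty$, then $\mu(K)\to1$, then $\eps\to0$.
In the second step $I(K)\to I$, by Fatou's lemma. We get $y\ge\beta I$
a.s.

For the lower bound in \eqref{eq:defect} we may assume $\|S\|<\infty$.
Take expectations in \eqref{eq:master}. By Jensen's inequality,
\eqref{eq:collar} and Lemmas~\ref{lem:isolated} and~\ref{lem:chart},
\[
  (1+\eps)^{-2}\beta I(K)+\Delta/e\le\|S\|+C_K(\|S\|/N)^\theta ,
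\]
and we pass to the same limits.

Finally let $\Delta<\infty$, so that $\E|X|<\infty$. By \eqref{eq:ins1}
with $E=S$ we have $\|S\|\le4\sigma(S)<\infty$, hence $I<\infty$ by the
lower bound. For an $\eps$-block $K$, \eqref{eq:ins1} and
Lemma~\ref{lem:chart} give
$\|S\|\le(1+\eps)^2\beta I+4\sigma(S\setminus K)$. Let $\mu(K)\to1$, use
\eqref{eq:sigma}, and let $\eps\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:weak}}\label{sec:weak}

By Theorem~\ref{thm:defect} and Fatou's lemma, we always have
$\liminf_n\E Y_n\ge\beta I$. Thus condition (2) says that
$\|S\|\le\beta I<\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:weak}:
  (1) $\Leftrightarrow$ (2) $\Leftrightarrow$ (3)]
By Theorem~\ref{thm:defect}, (2) is equivalent to $\Delta=0$, that is,
to (3). Under (2),
\begin{equation}\label{eq:scheffe}
  \E|Y_n-\beta I|=\E Y_n-\beta I+2\E(\beta I-Y_n)^+\to0
\end{equation}
by bounded convergence, which gives (1) and convergence in $L^1$. Under
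(1), the sequence $(Y_n)$ is bounded in probability, hence uniformly
integrable by Lemma~\ref{lem:HJ}. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}:
  (3) $\Rightarrow$ (4) $\Rightarrow$ (2)]
Assume (3) and let $\mu(E_k)\to0$. Then $\|S\|<\infty$, and
\eqref{eq:sigma} and \eqref{eq:ins2} give
$\limsup_k\|E_k\|\le\eta^\theta\|S\|$ for every $\eta\in(0,1)$. This
proves (4).

Assume (4). For every $\eps$-block $K$ we have $I(K)<\infty$ and
$\|S\|\le(1+\eps)^2\beta I(K)+\|S\setminus K\|$. The last term tends to
$0$ as $\mu(K)\to1$. Hence $\|S\|<\infty$ and $\|S\|\le\beta I$, and
$I<\infty$ by \eqref{eq:defect}.
\end{proof}

For a Borel set $E$, let $\mu^E$ be the law of the point that equals $X$
if $X\in E$, and $o$ otherwise. It satisfies
Assumption~\ref{as:charts}, its integral $I$ is $I(E)$, and its tour
length $L^o_n$ is $L^o(\X_n\cap E)$.

\begin{proof}[Proof of Theorem~\ref{thm:weak}:
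  (4) $\Leftrightarrow$ (5)]
Assume (4). The gauge of a set $F$ under $\mu^E$ is
$\|(F\cap E)\setminus\{o\}\|$, and
$\mu((F\cap E)\setminus\{o\})\le\mu^E(F)$. So $\mu^E$ satisfies (4),
hence (2). By \eqref{eq:root}, $\|E\|_n\to\beta I(E)<\infty$.

Conversely, assume (5). Then $\|S\|<\infty$, so $I<\infty$ and
$\E|X|<\infty$. Consequently, as $\mu(E)\to0$,
\begin{equation}\label{eq:small}
  I(E)\to0,\qquad
  \|E\|_n\le2n^{1/d}\int_E|x|\,d\mu\to0\quad\text{for each fixed }n .
\end{equation}
Suppose that (4) fails. Then for some $c>0$ there are sets $E$ of
arbitrarily small mass with $\|E\|>3c$. We construct $1$-blocks $K_k$
and integers $n_1<m_1<n_2<m_2<\cdots$ such that
\begin{gather*}
  \|K_k\|_{n_k}>3c,\qquad \|K_k\|<2^{-k}c,\\
  \|K_k\|_{m_j}<2^{-k}c\quad(j<k),\qquad
  \|K_1\cup\dots\cup K_k\|_{m_k}<c .
\end{gather*}
At step $k$, use \eqref{eq:small} to choose $E$ with $\|E\|>3c$,
$4\beta I(E)<2^{-k}c$ and $\|E\|_{m_j}<2^{-k}c$ for $j<k$. Take a large
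$n_k$ with $\|E\|_{n_k}>3c$. By \eqref{eq:small} and subadditivity,
some $1$-block $K_k\subset E$ still has $\|K_k\|_{n_k}>3c$.
Lemma~\ref{lem:chart} gives $\|K_k\|<2^{-k}c$. Then
$\|K_1\cup\dots\cup K_k\|<c$, so any sufficiently large $m_k$ will do.

Put $F:=\bigcup_kK_k$. Each $\|\cdot\|_n$ is countably subadditive, so
$\|F\|_{m_k}<2c$, whereas $\|F\|_{n_k}>3c$ for all $k$. This contradicts
(5).
\end{proof}

\section{Proof of Theorem~\ref{thm:strong}}\label{sec:strong}

We need a deviation bound that is summable under the critical moment.
We use the following case of an inequality of McDiarmid and Reed
\cite{MR}; see also \cite{BLM}.

\begin{theorem}[\cite{MR}]\label{thm:MR}
Let $V\ge0$ be a function of $n$ independent variables, and let $V_i$ be
functions not depending on the $i$-th variable. If $0\le V-V_i\le1$ for
all $i$ and $\sum_i(V-V_i)\le2V$, then
\[
  \PP(|V-\E V|\ge t)\le2\exp\Bigl(-\frac{t^2}{4(\E V+t)}\Bigr),
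  \qquad t>0.
\]
\end{theorem}

Put $\psi(y):=\min(y,y^5)$ and $\pi_n:=n\,\E\psi(n^{-\theta}|X|)$.

\begin{proposition}\label{prop:dev}
Let $\|S\|<\infty$ and $0<\eps<1$. There is a constant $C$ such that
\[
  \PP\bigl(|L_n^o-\E L_n^o|>3\eps n^\theta\bigr)\le C\pi_n
  \qquad\text{for all }n.
\]
\end{proposition}

\begin{proof}
Since $L^o_n$ increases with $n$, the number $\Lambda:=\sup_n\|S\|_n$ is
finite. Put $\eta:=\pi_n^{1/10}$. If $\eta=0$, then $X=o$ a.s. If
$\eta>\eps$, the bound holds with $C=\eps^{-10}$. So let
$0<\eta\le\eps$, and put
\[
  b:=\eta n^\theta,\qquad Z:=L^o(\X_n\cap B(o,b)).
\]

By \eqref{eq:sub}, $0\le L_n^o-Z\le2\sum_{i\le n}|X_i|\one_{\{|X_i|>b\}}$.
For $y\ge\eta$ we have $\psi(y)\ge\eta^4y\ge\eta^5$. Hence
\[
  0\le\E L_n^o-\E Z\le2\eta^{-4}\pi_nn^\theta\le2\eps n^\theta .
\]
If $L^o_n-Z>2\eps n^\theta$, then either $|X_i|>b$ for two indices, or
$M_n>\eps n^\theta$. So
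\[
  \PP(L^o_n-Z>2\eps n^\theta)\le(\eta^{-5}\pi_n)^2+\eps^{-5}\pi_n
  =(1+\eps^{-5})\pi_n .
\]

It remains to bound $\PP(|Z-\E Z|>\eps n^\theta)$. Let $V:=Z/(2b)$, and
let $V_i$ be the same quantity with the $i$-th sample point omitted.
Then $0\le V-V_i\le1$ by \eqref{eq:sub}, and $V=V_i$ if $|X_i|>b$.
Orient a shortest tour through $o$ and the labelled points in $B(o,b)$.
By \eqref{eq:sub}, omitting such a point saves at most twice the length
of the edge leaving it. Thus $\sum_i(V-V_i)\le2V$. As
$\E V\le\Lambda/(2\eta)$, Theorem~\ref{thm:MR} with $t=\eps/(2\eta)$
yields
\[
  \PP(|Z-\E Z|>\eps n^\theta)
  \le2\exp\Bigl(-\frac{\eps^2}{8\eta(\Lambda+\eps)}\Bigr)
  \le C\eta^{10}=C\pi_n.\qedhere
\]
\end{proof}

Let $\gamma>1$, $n_j:=\lfloor\gamma^j\rfloor$ and $p\in\{1,2\}$. For
$y>0$, put $z_j:=n_j^{-\theta}y$. Since $1<pq<5$,
\[
  \sum_jn_j^p\,\psi(z_j)=y^{pq}\sum_j\min(z_j^{1-pq},z_j^{5-pq})
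  \le C_\gamma y^{pq}.
\]
We take $y=|X|$ and expectations. For $p=2$ we choose $\gamma=2$ and
group the integers dyadically. This gives
\begin{equation}\label{eq:sums}
  \sum_j\pi_{n_j}\le C_\gamma\,\E|X|^q,\qquad
  \sum_n\pi_n\le C\,\E|X|^{2q}.
\end{equation}

\begin{corollary}\label{cor:as}
Let $\|S\|<\infty$ and $\E|X|^q<\infty$, and let $E$ be a Borel set.
Almost surely, all limit points of $n^{-\theta}L^o(\X_n\cap E)$ and of
$n^{-\theta}L(\X_n\cap E)$ lie between $\liminf_n\|E\|_n$ and $\|E\|$.
\end{corollary}

\begin{proof}
The difference of the two tour lengths is a.s.\ bounded in $n$, so it
suffices to treat $L^o$. Passing to $\mu^E$, we may assume $E=S$. By
Proposition~\ref{prop:dev}, \eqref{eq:sums} and the Borel--Cantelli
lemma, $n_j^{-\theta}(L^o_{n_j}-\E L^o_{n_j})\to0$ a.s. Since $L^o_n$ is
increasing, the limit points of $n^{-\theta}L_n^o$ lie a.s.\ between
$\gamma^{-\theta}\liminf_n\|S\|_n$ and $\gamma^\theta\|S\|$. Let
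$\gamma\downarrow1$ along a sequence.
\end{proof}

\begin{lemma}\label{lem:moment}
If $\sup_nY_n<\infty$ a.s., then $\E|X|^q<\infty$. If
$\sum_n\PP(Y_n>a)<\infty$ for some $a>0$, then $\E|X|^{2q}<\infty$.
\end{lemma}

\begin{proof}
We have $L_n\ge|X_i|-|X_1|$ for $i\le n$. If $\E|X|^q=\infty$, the
second Borel--Cantelli lemma gives $\limsup_nn^{-\theta}|X_n|=\infty$
a.s. This proves the first claim.

For the second, choose $R$ with $\PP(|X|\le R)\ge1/2$, and put
$p_n:=\PP(|X|>(a+R)n^\theta)$. Then
$\PP(Y_n>a)\ge\frac12(1-(1-p_n)^{n-1})$. So $\sum_n\min(1,np_n)<\infty$,
whence $\sum_nnp_n<\infty$. The latter is equivalent to
$\E|X|^{2q}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Under (2), $\|E\|_n\to\beta I(E)<\infty$ for all $E$ by
Theorem~\ref{thm:weak}, so Corollary~\ref{cor:as} gives (1) and (3).
Each of (1) and (3) implies $\E|X|^q<\infty$ by Lemma~\ref{lem:moment},
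and (1) implies \eqref{eq:U} by Theorem~\ref{thm:weak}.

Under (3), the sequence $n^{-\theta}L^o_n$ is uniformly integrable by
Lemma~\ref{lem:HJ}. It dominates the a.s.\ convergent sequence
$n^{-\theta}L^o(\X_n\cap E)$. Hence $\|E\|_n$ has a finite limit for
every $E$, and \eqref{eq:U} follows from Theorem~\ref{thm:weak}.

Complete convergence implies \eqref{eq:U} by Theorem~\ref{thm:weak}, and
$\E|X|^{2q}<\infty$ by Lemma~\ref{lem:moment}. Conversely, under these
two conditions $n^{-\theta}L_n^o\to\beta I$ completely, by
Theorem~\ref{thm:weak}, Proposition~\ref{prop:dev} and \eqref{eq:sums}.
The same then holds for $Y_n$, because
$\PP(L_n^o-L_n>2R)\le\PP(|X|>R)^n$ is summable for large $R$.
\end{proof}

\section{Distributions on Euclidean Space}\label{sec:euclid}

In this section $S=\R^d$. By Example~\ref{ex:ball} and
\eqref{eq:sigma},
\begin{equation}\label{eq:tailform}
  \Delta=\lim_{R\to\infty}\sigma(\{|x|>R\}).
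\end{equation}
We estimate the right side by means of \eqref{eq:cover} and the identity
\begin{equation}\label{eq:minint}
  \int_0^\infty\min(m,at^{-s})\,dt=\frac s{s-1}\,a^{1/s}m^{1-1/s},
  \qquad s>1.
\end{equation}
Note that $r_u\le2^{k+2}$ on $A_k$ when $u\le1/2$ and
$2^k\ge r_{1/2}(0)$.

\begin{example}[Rhee's condition]
For such $u$ and $k$,
\[
  \int_{A_k}r_u\,d\mu
  \le\int_0^{2^{k+2}}\min\bigl(\mu(A_k),\,Cu2^{kd}t^{-d}\bigr)\,dt
  \le Cu^{1/d}\,2^k\mu(A_k)^\theta .
\]
So \eqref{eq:Rhee} implies \eqref{eq:U}. It also implies
$\E|X|^q<\infty$, since $\ell^1\subset\ell^q$, and we recover Rhee's
theorem. A moment of order $2q$ implies \eqref{eq:Rhee}. Hence, for any
law on $\R^d$, the BHH formula holds completely if and only if
$\E|X|^{2q}<\infty$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:classes}}

Mass that lies close to a hyperplane contributes to $\sigma$ only
through a few annuli at a time, so the series \eqref{eq:Rhee} can be
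replaced by a supremum. A \emph{slab} is the closed region between two
parallel hyperplanes.

\begin{lemma}\label{lem:slab}
Assume \eqref{eq:tail}. Suppose that $\mu$ is concentrated on countably
many Borel sets $E_j$, and that there are positive numbers $v_j,w_j,C_0$
such that:
\begin{enumerate}
\item $\mathcal N(E_j,t)\le v_jt^{-d}$ for $0<t\le w_j$, and
  $\sum_jv_j^{1/d}\mu(E_j)^\theta<\infty$;
\item for each $t>0$, the set $F_t:=\bigcup_{j:\,w_j<t}E_j$ lies in the
  union of two slabs of width $C_0t$.
\end{enumerate}
Then $\mu$ satisfies \eqref{eq:U}.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and put $p_k:=(\eps2^{-k})^q$. Let $R=2^l\ge r_{1/2}(0)$ be
so large that $\mu(A_k)\le p_k$ for $k\ge l$. For $u\le1/2$,
\begin{align*}
  \int_{\{|x|>R\}}r_u\,d\mu
  \le{}&\sum_j\int_0^{w_j}\mu\bigl(E_j\cap\{|x|>R,\ r_u>t\}\bigr)\,dt\\
  &+\sum_{k\ge l}\int_0^{2^{k+2}}
    \mu\bigl(A_k\cap F_t\cap\{r_u>t\}\bigr)\,dt .
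\end{align*}
By \eqref{eq:cover} and \eqref{eq:minint}, the first sum is at most
$qu^{1/d}\sum_jv_j^{1/d}\mu(E_j\cap\{|x|>R\})^\theta$. By dominated
convergence, this is at most $\eps u^{1/d}$ if $R$ is large.

Put $s:=d-1/2>1$. For $t\le2^{k+2}$, condition (2) gives
$\mathcal N(A_k\cap F_t,t)\le C(2^k/t)^{d-1}\le C(2^k/t)^s$. So the
$k$-th term of the second sum is at most
\[
  C2^k\min\bigl(p_k,\ u^{1/s}p_k^{1-1/s}\bigr)
  =C\eps u^{1/d}\min\bigl((p_k/u)^{1/d},\ (u/p_k)^{1/s-1/d}\bigr).
\]
Since $(p_k)$ is geometric, the last minima have a sum bounded by a
constant depending only on $d$. By \eqref{eq:tailform},
$\Delta\le C\eps$ with $C$ independent of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
A moment of order $q$ implies \eqref{eq:tail}. So by
Theorems~\ref{thm:weak} and~\ref{thm:strong}, it suffices to prove that
\eqref{eq:U} and \eqref{eq:tail} are equivalent.

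Assume \eqref{eq:U}. Since $2M_n\le2R+L^o(\X_n\setminus B(0,R))$ for
every $R$, Theorem~\ref{thm:weak}(4) gives $n^{-\theta}\E M_n\to0$.
Hence $\PP(M_n>n^\theta)\to0$, so $n\PP(|X|>n^\theta)\to0$, and
\eqref{eq:tail} follows. For the converse, assume \eqref{eq:tail}. We
verify the hypotheses of Lemma~\ref{lem:slab}.

\emph{Cases (1) and (2).} After renumbering the coordinates, put
$h(x):=\min(|x_1|,|x_2|)$ in case (1), and $h(x):=|x_1|$ in case (2).
Then $\PP(h(X)>t)\le Ct^{-p}$ for some $p>q$; in case (1) we may take
$p=2q$. For $0\le j\le k$, let
\[
  E_{k,j}:=\{2^k\le1+|x|<2^{k+1},\ \ 2^j\le1+h(x)<2^{j+1}\}.
\]
The covering bound holds with $w_{k,j}=2^j$ and $v_{k,j}=C2^{k(d-1)+j}$,
and $F_t\subset\{h\le2t\}$. Choose $\alpha$ with
$q/(pd)<\alpha<1/d$. Since
$\mu(E_{k,j})\le C\min(2^{-qk},2^{-pj})\le C2^{-(1-\alpha)qk-\alpha pj}$,
\[
  v_{k,j}^{1/d}\mu(E_{k,j})^\theta
  \le C\,2^{-(1/d-\alpha)k}\,2^{-(\alpha p/q-1/d)j},
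\]
which is summable.

\emph{Case (3).} Consider those $j\in\mathbb Z$ for which the convex set
$G_j:=\{f>2^{-j}\}$ has positive volume. Its volume is finite, so it is
bounded. Let $w_j$ be its inradius and $E_j:=G_j\setminus G_{j-1}$. For
$t\le w_j$, the set $G_j+B(0,t)$ lies in a translate of
$2\overline{G_j}$. Comparing volumes, we get the covering bound with
$v_j=C\vol(G_j)$. As $\mu(E_j)\le2^{1-j}\vol(G_j)$,
\[
  \sum_jv_j^{1/d}\mu(E_j)^\theta\le C\sum_j2^{-j\theta}\vol(G_j)
  \le CI<\infty .
\]
By John's theorem, $\overline{G_j}$ contains an ellipsoid whose dilate
by the factor $d$ about its centre contains $G_j$. So if $w_j<t$, then
$G_j$ lies in a slab of width $2dt$. The sets $G_j$ increase with $j$.
Passing to a convergent subsequence of unit normals if necessary, we see
that $\bigcup_{w_j<t}G_j\supset F_t$ also lies in such a slab.
\end{proof}

\subsection{An Atomic Law with a Positive Limit}

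\begin{proof}[Proof of Proposition~\ref{prop:atomic}]
For $j\ge1$, let
\[
  Q_j:=2^j\bigl(4d\,e_1+[0,1]^d\bigr),\qquad m_j:=(j2^j)^{-q},\qquad
  k_j:=\lceil m_j^{-1/d}\rceil .
\]
Divide $Q_j$ into $k_j^d$ equal cubes, and spread the mass $m_j$ equally
over their centres. Put the remaining mass at $0$. Then
$\E|X|^q\le C\sum_jj^{-q}<\infty$. By Corollary~\ref{cor:as}, it
suffices to show that $\E Y_n\to\beta\log2$.

The distance from $Q_j$ to the rest of the support exceeds the diameter
of $Q_j$. In an oriented tour, an edge leaving $Q_j$ can therefore be
redirected to the next point of $Q_j$ on the tour without becoming
longer. Together with \eqref{eq:sub}, this gives
\begin{equation}\label{eq:sandwich}
  \sum_jL(\X_n\cap Q_j)\le L_n\le\sum_jL^o(\X_n\cap Q_j).
\end{equation}
Let $\xi_j:=\#\{i\le n:X_i\in Q_j\}$. By \eqref{eq:Few},
$L^o(\X_n\cap Q_j)\le C2^j\min(\xi_j,k_j^{d\theta})$. Since
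$2^jm_j^\theta=1/j$,
\[
  \|Q_j\|_n\le\frac Cj\min\bigl((nm_j)^{1/d},\ (nm_j^2)^{-\theta}\bigr).
\]
Fix $H>1$, and let $J_n:=\{j:\ nm_j\ge H,\ nm_j^2\le1/H\}$. Because
$m_{j+1}\le m_j/2$, the sum of the above minima over $j\notin J_n$ is
bounded in $n$. Each of them tends to $0$ for fixed $j$, and $1/j\to0$.
Hence $\sum_{j\notin J_n}\|Q_j\|_n\to0$.

Let $j\in J_n$. The sample in $Q_j$ can be obtained by moving $\xi_j$
independent uniform points of $Q_j$ to the centres of their small cubes.
This changes the expected tour length by at most
$\sqrt d\,2^jnm_j/k_j\le\sqrt d\,H^{-1/d}n^\theta/j$. Adding the point
$0$ changes it by at most $C2^j\le CH^{-\theta}n^\theta/j$. By
\eqref{eq:BHH} and \eqref{eq:Few}, the expected length for $k$ uniform
points of the unit cube is $(\beta+o(1))k^\theta$. Also
$\xi_j/(nm_j)$ has mean $1$ and variance at most $1/H$. Therefore both
\[
  j\,n^{-\theta}\E L(\X_n\cap Q_j)\qquad\text{and}\qquad j\,\|Q_j\|_n
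\]
tend to $\beta$ as $H\to\infty$, uniformly in $n$ and $j\in J_n$.

For fixed $H$, the set $J_n$ is an interval of integers with endpoints
asymptotic to $(\log_2n)/(2q)$ and $(\log_2n)/q$. Thus
$\sum_{j\in J_n}1/j\to\log2$. Take expectations in \eqref{eq:sandwich},
divide by $n^\theta$, and let $n\to\infty$ and then $H\to\infty$.
\end{proof}

\subsection{Minimal Spanning Trees}

Let $T(A)$ be the length of a minimal spanning tree of $A$, and
$T_n:=T(\X_n)$. Recall that $T\le L\le2T$. For laws with bounded
support, Steele \cite{Steele88} proved that
$n^{-\theta}T_n\to\beta'I$ a.s., where $\beta'\in(0,\infty)$ depends
only on $d$. Although $T$ is not monotone, this law has the same domain
as the BHH formula.

\begin{theorem}
We have $n^{-\theta}T_n\to\beta'I<\infty$ in probability if and only if
$\mu$ satisfies \eqref{eq:U}. The convergence holds a.s.\ if and only
if, in addition, $\E|X|^q<\infty$.
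\end{theorem}

\begin{proof}
Let $K:=B(0,R)$, $A:=\X_n\cap K$ and $n\ge2$. Delete the two edges at
$0$ from a shortest tour through $0$ and $\X_n\setminus K$, and join one
end of the resulting path to $A$. This shows that
\begin{equation}\label{eq:Tup}
  T_n\le T(A)+R+L^o(\X_n\setminus K),
\end{equation}
which is also clear if $A$ or $\X_n\setminus K$ is empty.

Let $\kappa_t(A)$ be the number of components of the graph joining
points of $A$ at distance at most $t$. By Kruskal's algorithm,
$T(A)=\int_0^\infty(\kappa_t(A)-1)^+dt$. Fix $\lambda>0$. By comparison
of volumes, a point is within distance $t$ of at most $3^d$ of these
components. So
\[
  \kappa_t(\X_n)\ge\kappa_t(A)-3^db_n(\lambda)\qquad\text{for }t\le\lambda .
\]
For $t>\lambda$ we use $(\kappa_t(A)-1)^+\le(4R/t)^d$ and
$\kappa_t(\X_n)-1\ge\frac12\#\{i:D_{n,i}>t\}$. Integrating in $t$, we
obtain
\[
  T_n\ge T(A)+\tfrac14W_n(2\lambda)-3^d\lambda\,b_n(\lambda)
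  -(4R)^d\lambda^{1-d}.
\]
Take $\lambda=Nn^{-1/d}$ and divide by $n^\theta$. The two error terms
become $3^dNb_n(\lambda)/n$ and $(4R)^dN^{1-d}$. Moreover
$n^{-\theta}T(A)\to\beta'I(K)$ a.s.\ and boundedly. Letting $n$, $N$ and
$R$ tend to infinity in this order, we get from \eqref{eq:collar} and
Lemma~\ref{lem:isolated} that
\begin{equation}\label{eq:Tlow}
  \liminf_nn^{-\theta}T_n\ge\beta'I\ \text{ a.s.},\qquad
  \limsup_nn^{-\theta}\E T_n\ge\beta'I+\frac\Delta{4e}.
\end{equation}

Suppose that $n^{-\theta}T_n\to\beta'I<\infty$ in probability. Since
$T_n\le L_n\le2T_n$, Lemma~\ref{lem:HJ} gives convergence of the means,
so $\Delta=0$ by \eqref{eq:Tlow}. If the convergence is a.s., then
$\E|X|^q<\infty$ by Lemma~\ref{lem:moment}.

Conversely, under \eqref{eq:U} we have $I<\infty$, and
$\|\R^d\setminus K\|\to0$ as $R\to\infty$. By \eqref{eq:Tup},
$\limsup_nn^{-\theta}\E T_n\le\beta'I$. With \eqref{eq:Tlow}, this gives
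convergence in $L^1$ as in \eqref{eq:scheffe}. If also
$\E|X|^q<\infty$, then \eqref{eq:Tup} and Corollary~\ref{cor:as} give
$\limsup_nn^{-\theta}T_n\le\beta'I$ a.s.
\end{proof}

\appendix
\section{Appendix}

The following lemma adapts the stopping argument of
Hoffmann-J\o rgensen \cite{HJ} from sums of independent vectors to
tours.

\begin{lemma}\label{lem:HJ}
If $(Y_n)$ is bounded in probability, then
$\sup_n\PP(L^o_n>tn^\theta)=O(t^{-q})$ as $t\to\infty$. In particular,
$(n^{-\theta}L_n^o)$ and $(Y_n)$ are uniformly integrable.
\end{lemma}

\begin{proof}
Put $G(t):=\sup_n\PP(L^o_n>tn^\theta)$. By \eqref{eq:root},
$G(t)\to0$, and there is $a>0$ with $\PP(M_n>an^\theta)\le1/2$ for all
$n$. This forces $n\PP(|X|>an^\theta)\le\log2$. So
$\PP(|X|>t)\le Ct^{-q}$ for all $t>0$, and
$\PP(2M_n>tn^\theta)\le Ct^{-q}$ for all $n$.

For $s>0$, let $\tau$ be the first $k$ with $L_k^o>s$. On
$\{\tau\le n\}$, \eqref{eq:sub} gives
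\[
  L_n^o\le s+2M_n+L^o(\{X_{\tau+1},\dots,X_n\}).
\]
Given $\tau=k$, the last term has the law of $L^o_{n-k}\le L_n^o$. Hence
\[
  \PP(L^o_n>3s)\le\PP(L_n^o>s)^2+\PP(2M_n>s),
\]
and so $G(3t)\le G(t)^2+Ct^{-q}$. Choose $t_0>0$ with
$G(t_0)\le3^{-q}/2$. For $t\ge t_0$,
\[
  (3t)^qG(3t)\le\tfrac12\,t^qG(t)+3^qC .
\]
Since $t^qG(t)$ is bounded on $[t_0,3t_0]$, it is bounded on
$[t_0,\infty)$. The last claim follows because $q>1$.
\end{proof}

\end{document}
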